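\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A short proof that polynomial optimization gives sharp bounds on sums of Lyapunov exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Parker \& Goluskin (arXiv:2510.14870) that their sphere projection and shifted spectrum methods, and the sum-of-squares relaxations of both, give sharp bounds on sums of Lyapunov exponents over a compact forward-invariant set. Every auxiliary function is obtained from one formula, the inverse of a finite-time Gramian. This Gramian increases with the time horizon, so compactness alone selects a horizon that suits all trajectories. The proof needs no invariant measures, minimax theorem, subadditivity argument or preliminary uniform growth estimate, and the only algebraic input is Putinar's scalar Positivstellensatz. The same formula shows that the sphere projection bound on Lyapunov dimension is sharp, with no slack parameter. For that result the dimension must be defined by a single upper limit: a five-dimensional example shows that the original statement, which takes two upper limits separately, can fail.
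\end{abstract}

\section{Introduction}

Sums of Lyapunov exponents (LEs) measure how fast a flow expands infinitesimal volumes. Their largest values among all trajectories control the dimension of attractors, but integrating trajectories can only approach these values from below. Parker and Goluskin~\cite{PG}, extending~\cite{OG}, introduced two ways to approach them from above. Each is a minimization over auxiliary functions that obey pointwise inequalities, and for polynomial dynamics each has a hierarchy of computable relaxations with sum-of-squares (SOS) constraints. Their main theorem is that nothing is lost: on a compact forward-invariant set, both minimizations return the maximal LE sum exactly, and under an Archimedean condition both hierarchies converge to it \cite[Propositions 2.6, 2.11, 2.16 and 2.18]{PG}. Here we give a simpler proof of this theorem.

Both methods concern an ordinary differential equation (ODE) that drives a linear system,
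\begin{equation}
\label{eq:general}
\ddt X=F(X),\qquad \ddt y=A(X)\,y,\qquad (X,y)\in\Omega\times\R^m.
\end{equation}
It is easy to see that an auxiliary function bounds the growth rate of $y$. The work lies in the converse, where one knows a bound on the asymptotic growth along each trajectory separately and must build one smooth function that certifies it everywhere.

In~\cite{PG} the converse is proved twice. For the sphere projection it is deduced from the duality theorem for time averages of Tobasco, Goluskin and Doering~\cite{TGD}, which rests on invariant measures, the ergodic theorem and a minimax theorem, and from its SOS version~\cite{Lakshmi}. For the shifted spectrum it is deduced from a lemma on uniform exponential decay, a converse Lyapunov theorem, and the matrix Positivstellensatz of Scherer and Hol~\cite{SH}.

The most direct earlier route that we know has two stages. The first shows that growth bounds on individual trajectories hold uniformly. This is done by chaining orbit segments, as in Fenichel's uniformity lemma~\cite{Fenichel}, or by subadditive ergodic theory~\cite{Schreiber,SS}. The second stage averages over a long time interval. For scalar $A$ this is the argument of Conze and Guivarc'h reproduced in~\cite{Bochi}, and for matrices it is the classical construction of a Lyapunov norm such as $\int_0^T|y(t)|^2\,\mathrm dt$. Anikushin~\cite{Anikushin} develops such norms on exterior products, and Matveev and Pogromsky~\cite{MP} give metrics for volumes of fractional dimension. The first stage is needed because the integral above is a strict Lyapunov function only if every solution has contracted at the same time $T$. The sets of initial conditions that have contracted at time $T$ are not nested, so compactness does not directly supply such a time.

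Our proof omits the first stage. We integrate the \emph{inverse} of the quadratic form $|y(t)|^2$ and then invert the result. All that is then required of $T$ is that the integral be large, and this condition, once met, persists as $T$ grows. Inverse Gramians are classical Lyapunov functions in feedback stabilization~\cite{Lukes,Kleinman,Cheng}, and the compactness step is the one in Dini's theorem. What we contribute is the observation that together they turn pointwise growth bounds directly into a certificate. The resulting lemma serves both methods, and its $1\times1$ case is the duality theorem of~\cite{TGD}. Beyond basic facts about ODEs and matrices, we quote only the Weierstrass approximation theorem and Putinar's theorem, both of which are also used in~\cite{PG}.

Section~\ref{sec:lemma} contains the lemma, and Sections~\ref{sec:sphere}--\ref{sec:sos} deduce the main theorem from it. Section~\ref{sec:dim} treats the companion results on Lyapunov dimension \cite[Propositions 2.8 and 2.17]{PG}. These require a correction to the definition of dimension, as the example of Section~\ref{sec:example} shows. Section~\ref{sec:conclusion} concludes, and Appendix~\ref{sec:C1} weakens the smoothness hypothesis of the main theorem from $C^2$ to $C^1$.

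\section{Optimization problems and their sharpness}

A function is called $C^r$ on a set if it is $C^r$ on some open neighborhood of the set. For symmetric matrices, $P\succ Q$ and $P\succeq Q$ mean that $P-Q$ is positive definite and semidefinite, respectively. The operator norm is $\|\cdot\|$, and the Lie derivative $F\cdot DU$ of a matrix is taken entrywise. We use the Weierstrass theorem in the following form \cite[\S1.6]{Narasimhan}: a continuous function on a compact subset of $\R^N$ is a uniform limit of polynomials, and if the function is $C^1$, then its first derivatives can be approximated at the same time.

\subsection{Tangent vectors and Lyapunov exponents}

The system under study is
\begin{equation}
\label{eq:ode}
\ddt x=f(x),\qquad x(0)=x_0\in\cB,
\end{equation}
with $f$ of class $C^1$ on a nonempty set $\cB\subset\R^n$. We assume throughout that each trajectory stays in a compact subset of $\cB$ for $t\ge0$. For closed $\cB$ this says that $\cB$ is forward invariant and that its trajectories are bounded.

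Fix $k\in\{1,\ldots,n\}$ and put $m=\binom nk$. Exterior products of $k$ tangent vectors lie in $\R^m$ and obey
\begin{equation}
\label{eq:yk}
\ddt y^k=Df^{[k]}(x)\,y^k,
\end{equation}
where $Df^{[k]}$ is the $k$th additive compound of the Jacobian. For LE sums, all we use about this $m\times m$ matrix is that its entries are linear combinations of the entries of $Df$.

\begin{defn}
The \emph{sum of the $k$ leading LEs} and its maximal value are
\begin{equation}
M_k(x_0)=\sup_{|y^k(0)|=1}\limsup_{t\to\infty}\frac1t\log|y^k(t)|,
\qquad M_k^*=\sup_{x_0\in\cB}M_k(x_0).
\end{equation}
\end{defn}

\subsection{A converse Lyapunov theorem}
\label{sec:lemma}

For the general system~\eqref{eq:general}, write $\phi^t$ for the flow of $F$. Write $Y(t,X)$ for the invertible matrix such that $y(t)=Y(t,X)\,y(0)$ along the trajectory that starts at $X$.

\begin{lem}
\label{lem:main}
Let $\Omega$ be compact and forward invariant, let $F$ and $A$ be $C^1$ on $\Omega$, and let
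\[
B>\lambda:=\sup_{X\in\Omega}\,\sup_{|y_0|=1}\limsup_{t\to\infty}\frac1t\log|Y(t,X)\,y_0|.
\]
Then there is a symmetric polynomial matrix $U(X)$ such that, everywhere on $\Omega$,
\begin{equation}
\label{eq:LMI}
U\succ0\qquad\text{and}\qquad Z:=2BU-F\cdot DU-A^\T U-UA\succ0.
\end{equation}
\end{lem}

\begin{proof}
Replacing $(A,B)$ with $(A-cI,B-c)$ lowers $\lambda$ by $c$ and leaves $Z$ unchanged, so we may assume $\lambda<0<B$. Then for each $X$ there is a finite $K(X)$ with $\|Y(t,X)\|\le K(X)$ for all $t\ge0$. Nothing is assumed about how $K$ depends on $X$. Define
\begin{equation}
\label{eq:gramian}
H(t,X)=\big[Y(t,X)^\T Y(t,X)\big]^{-1},\qquad G_T(X)=\int_0^TH(t,X)\,\mathrm dt.
\end{equation}
Each $G_T$ is $C^1$ on $\Omega$ by differentiable dependence on initial conditions. Since $H(t,X)\succeq K(X)^{-2}I$, the relatively open sets $\{X\in\Omega:2BG_T(X)\succ I\}$ increase with $T$ and cover $\Omega$. By compactness, one of them equals $\Omega$. Fix that $T$ and write $G=G_T$.

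The identity $Y(t,\phi^s(X))=Y(t+s,X)\,Y(s,X)^{-1}$ gives
\[
G(\phi^s(X))=Y(s,X)\left[\int_s^{s+T}H(t,X)\,\mathrm dt\right]Y(s,X)^\T,
\]
and differentiating at $s=0$ gives $F\cdot DG=AG+GA^\T+H(T,\cdot)-I$. Take $U=G^{-1}\succ0$. Then $F\cdot DU=-U(F\cdot DG)U$, so
\begin{equation}
\label{eq:GZG}
GZG=2BG+F\cdot DG-GA^\T-AG=(2BG-I)+H(T,\cdot)\succ0.
\end{equation}
Thus \eqref{eq:LMI} holds. Both inequalities are strict on a compact set, so they remain true when $U$ is replaced by a symmetric polynomial matrix close enough to it in $C^1$.
\end{proof}

The scalar case concerns the time averages $\overline\Phi(X)=\limsup_{t\to\infty}\frac1t\int_0^t\Phi(\phi^s(X))\,\mathrm ds$.

\begin{cor}
\label{cor:scalar}
Let $\Omega$ and $F$ be as in Lemma~\ref{lem:main}, let $\Phi\in C^1(\Omega)$, and let $B>\sup_\Omega\overline\Phi$. Then some polynomial $V$ satisfies $\Phi+F\cdot DV<B$ on $\Omega$.
\end{cor}

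\begin{proof}
Apply the lemma with $m=1$ and $A=\Phi$, for which $\lambda=\sup_\Omega\overline\Phi$. The function $V=\frac12\log U$ has $B-\Phi-F\cdot DV=Z/(2U)>0$ on $\Omega$, and any polynomial close enough to $V$ in $C^1$ will do.
\end{proof}

\subsection{Sphere projection approach}
\label{sec:sphere}

The first method of~\cite{PG} follows the unit vector $z^k=y^k/|y^k|$. By~\eqref{eq:yk},
\begin{equation}
\label{eq:sphere}
\ddt\log|y^k|=\Phi_k:=(z^k)^\T Df^{[k]}(x)\,z^k,\qquad
\ddt z^k=\ell_k:=Df^{[k]}(x)\,z^k-\Phi_k\,z^k.
\end{equation}
Hence $M_k^*$ is the supremum of $\overline{\Phi_k}$ for the vector field $F_k=(f,\ell_k)$ on the forward-invariant set $\Omega_k=\cB\times\Sp^{m-1}$.

\begin{prop}
\label{prop:sphere}
For each $k\in\{1,\ldots,n\}$:
\begin{enumerate}
\item The maximal LE sum satisfies
\begin{equation}
\label{eq:sphere bound}
M_k^*\le\inf_{V\in C^1(\cB\times\R^m)}\ \sup_{\Omega_k}\,\big[\Phi_k+F_k\cdot DV\big].
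\end{equation}
\item If $\cB$ is compact and $f\in C^2$, the two sides are equal.
\end{enumerate}
\end{prop}

\begin{proof}
If $\Phi_k+F_k\cdot DV\le B$ on $\Omega_k$, integrating along a trajectory with $|y^k(0)|=1$ gives
\[
\log|y^k(t)|\le Bt+V(x(0),z^k(0))-V(x(t),z^k(t)).
\]
The last term is bounded in $t$, so $M_k^*\le B$. In the second part $\Omega_k$ is compact, and $F_k$ and $\Phi_k$ are $C^1$. For every $B>M_k^*$, Corollary~\ref{cor:scalar} therefore gives a polynomial $V$ with
\begin{equation}
\label{eq:sphere strict}
B-\Phi_k-F_k\cdot DV>0\quad\text{on }\Omega_k,
\end{equation}
so the infimum is at most $M_k^*$.
\end{proof}

\subsection{Shifted spectrum approach}
\label{sec:shifted}

The second method follows $w=e^{-Bt}y^k$. The pair $(x,w)$ moves in $\cB\times\R^m$ under the vector field $F_k^B=\big(f,\,Df^{[k]}w-Bw\big)$.

\begin{prop}
\label{prop:shifted}
For each $k\in\{1,\ldots,n\}$:
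\begin{enumerate}
\item The maximal LE sum satisfies
\begin{equation}
\label{eq:shifted bound}
M_k^*\le\inf_{B\in\R,\ V\in C^1}B\quad\text{s.t.}\quad V\ge|w|^2\ \text{ and }\ F_k^B\cdot DV\le0\ \text{ on }\cB\times\R^m.
\end{equation}
\item If $\cB$ is compact and $f\in C^2$, the two sides are equal, even if $V$ must have the form $w^\T U(x)\,w$.
\end{enumerate}
\end{prop}

\begin{proof}
The constraints give $e^{-2Bt}|y^k(t)|^2\le V(x(t),w(t))\le V(x(0),w(0))$, so $M_k^*\le B$. For the second part, take any $B>M_k^*$ and apply Lemma~\ref{lem:main} with $\Omega=\cB$, $F=f$ and $A=Df^{[k]}$. Multiply $U$ by a constant large enough that $U\succ I$ on $\cB$. Then $V=w^\T Uw$ satisfies
\begin{equation}
\label{eq:shifted strict}
V-|w|^2=w^\T(U-I)\,w,\qquad -F_k^B\cdot DV=w^\T Z\,w,
\end{equation}
and both matrices are positive definite on $\cB$.
\end{proof}

The uniform estimate $|y^k(t)|\le Ke^{Bt}|y^k(0)|$, from which earlier proofs begin, is now a consequence of the existence of $U$.

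\subsection{Sum-of-squares relaxations}
\label{sec:sos}

Consider a semialgebraic set $\Omega$, specified by finitely many polynomial constraints $g_i\ge0$ and $h_l=0$. Its quadratic module $\Sigma^\Omega$ consists of the polynomials
\[
\sigma_0+\sum_i\sigma_ig_i+\sum_l\rho_lh_l,
\]
where the multipliers $\sigma_i$ are SOS and the multipliers $\rho_l$ are arbitrary polynomials. All of these are nonnegative on $\Omega$. Requiring the multipliers to have degree at most $\nu'$ defines $\Sigma^\Omega_{\nu'}$. The specification is \emph{Archimedean} if $R-|X|^2\in\Sigma^\Omega$ for some constant $R$, which forces $\Omega$ to be compact. Putinar's theorem~\cite{Putinar} states that, for an Archimedean specification, every polynomial that is strictly positive on $\Omega$ lies in $\Sigma^\Omega$.

When $\cB$ is semialgebraic, we specify $\cB\times\R^m$ by the same constraints, and we specify $\Omega_k$ by adding $|z^k|^2-1=0$. If $\cB$ is Archimedean then so is $\Omega_k$, since $R+1-|x|^2-|z^k|^2=(R-|x|^2)-(|z^k|^2-1)$. For polynomial $f$, the relaxations of \eqref{eq:sphere bound} and \eqref{eq:shifted bound}, numbered as in~\cite{PG}, are
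\begin{align}
C_1(k,\nu,\nu')&=\inf B\quad\text{s.t.}\quad B-\Phi_k-F_k\cdot DV\in\Sigma^{\Omega_k}_{\nu'},\\
C_3(k,\nu,\nu')&=\inf B\quad\text{s.t.}\quad V-|w|^2\in\Sigma^{\cB\times\R^m}_{\nu'},\quad -F_k^B\cdot DV\in\Sigma^{\cB\times\R^m}_{\nu'}.
\end{align}
Here $V$ ranges over polynomials of degree at most $\nu$, and an empty infimum is $+\infty$.

Putinar's theorem does not apply directly on the unbounded set $\cB\times\R^m$. The substitute is the following form of the theorem of Scherer and Hol~\cite{SH}. We derive it from the scalar theorem by the familiar expansion of a diagonally dominant form in the squares $(w_a\pm w_b)^2$; cf.~\cite{BC}.

\begin{lem}
\label{lem:matrix}
Let $\cB$ be Archimedean, and let $S(x)$ be a symmetric $m\times m$ polynomial matrix with $S\succ0$ on $\cB$. Then $w^\T Sw\in\Sigma^{\cB\times\R^m}$, with multipliers that are quadratic forms in $w$.
\end{lem}

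\begin{proof}
Choose $\delta>0$ with $S\succ m\delta I$ on $\cB$. Choose a polynomial matrix $P$ so close to the continuous matrix $(S-m\delta I)^{1/2}$ that every entry of $E=S-m\delta I-P^\T P$ has $|E_{ab}|<\delta$ on $\cB$. Expanding the squares verifies that
\[
w^\T Sw=|Pw|^2+\frac14\sum_{a,b=1}^m\Big[(\delta+E_{ab})(w_a+w_b)^2+(\delta-E_{ab})(w_a-w_b)^2\Big].
\]
Each polynomial $\delta\pm E_{ab}$ lies in $\Sigma^\cB$ by Putinar's theorem, and substituting its representation proves the claim.
\end{proof}

\begin{prop}
\label{prop:sos}
Let $f$ be polynomial and $\cB$ semialgebraic. For each $k\in\{1,\ldots,n\}$:
\begin{enumerate}
\item At all degrees, $M_k^*\le C_1(k,\nu,\nu')$ and $M_k^*\le C_3(k,\nu,\nu')$.
\item If $\cB$ is Archimedean, then
\begin{equation}
\label{eq:sos sharp}
M_k^*=\inf_{\nu,\nu'}C_1(k,\nu,\nu')=\inf_{\nu,\nu'}C_3(k,\nu,\nu').
\end{equation}
This remains true if $V$ and all multipliers in $C_3$ must be quadratic forms in $w$.
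\end{enumerate}
\end{prop}

\begin{proof}
The SOS constraints imply the pointwise ones, which gives the first part. For the second, let $B>M_k^*$. The functions $V$ found in Sections~\ref{sec:sphere} and~\ref{sec:shifted} are already polynomials. Putinar's theorem applies to~\eqref{eq:sphere strict}, and Lemma~\ref{lem:matrix} applies to both forms in~\eqref{eq:shifted strict}. So $B$ is feasible in both problems once $\nu$ and $\nu'$ are large.
\end{proof}

This completes the proof of the main theorem. Since $C_1$ and $C_3$ are nonincreasing in the degrees, the infima in~\eqref{eq:sos sharp} are also limits. (The first is misprinted as a supremum in \cite[Proposition 2.16]{PG}.)

\subsection{Lyapunov dimension}
\label{sec:dim}

Let $\omega_k(t,x_0)$ be the maximum of $|y^k(t)|$ over $|y^k(0)|=1$. It equals the product of the $k$ largest singular values of the linearized flow of~\eqref{eq:ode}. We allow $k=0$ by setting $Df^{[0]}=0$ and $\omega_0=1$. For fractional orders put $\omega_{k+B}=\omega_k^{1-B}\omega_{k+1}^B$, where $B\in[0,1]$, and for all $d\in[0,n]$ put
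\[
M_d(x_0)=\limsup_{t\to\infty}\frac1t\log\omega_d(t,x_0),\qquad M_d^*=\sup_{x_0\in\cB}M_d(x_0).
\]
At integers this agrees with the earlier definition, because the norm of a matrix is comparable to the length of its longest column.

\begin{defn}
\label{def:dim}
Suppose $M_n^*<0$, and let $j\ge0$ be the least integer with $M_{j+1}^*<0$. The \emph{Lyapunov dimension} and the \emph{Kaplan--Yorke value} over $\cB$ are
\[
d_L=\inf\{d:M_d^*<0\},\qquad d_{KY}=j+\sup_{x_0\in\cB}\frac{M_j(x_0)}{M_j(x_0)-M_{j+1}(x_0)}.
\]
\end{defn}

The first quantity is the dimension based on the singular value function, in the tradition of Douady and Oesterl\'e; see~\cite{Kuznetsov}. The second is what~\cite{PG} calls $d_L$. Remark~\ref{rmk:KY} compares them. We need two elementary facts.
\begin{itemize}
\item[(a)] The function $M_d^*$ is convex in $d$ on each $[k,k+1]$, since $\log\omega_d$ is affine there.
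\item[(b)] The ratio $M_d(x_0)/d$ is nonincreasing in $d>0$, since $d^{-1}\log\omega_d$ is a running mean of the decreasingly ordered logarithms of singular values. Hence $M_d^*<0$ for all $d>d_L$, and so $d_L\ge j$. Also $M_j\ge\frac j{j+1}M_{j+1}>M_{j+1}$, so the denominator in $d_{KY}$ is positive.
\end{itemize}

To bound dimension, \cite{PG} follows $(x,z^k,z^{k+1})$ under the vector field $\widehat F=(f,\ell_k,\ell_{k+1})$ on the product $\widehat\Omega$ of $\cB$ with two spheres. With $\Psi^B=(1-B)\Phi_k+B\,\Phi_{k+1}$ and a slack $\varepsilon\ge0$, the problem is
\begin{equation}
\label{eq:Beps}
B_\varepsilon=\inf_{B\in[0,1),\ V\in C^1}B\quad\text{s.t.}\quad\varepsilon-\Psi^B-\widehat F\cdot DV\ge0\ \text{ on }\widehat\Omega.
\end{equation}
In its relaxation $C_2(k,\nu,\nu',\varepsilon)$, the function $V$ is a polynomial of degree at most $\nu$, and nonnegativity is replaced by membership in $\Sigma^{\widehat\Omega}_{\nu'}$. Admitting $B=1$ would change nothing below.

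\begin{prop}
\label{prop:dim}
Let $k<n$ be such that $\gamma=-M_{k+1}^*>0$, and let $\varepsilon\ge0$.
\begin{enumerate}
\item The Lyapunov dimension satisfies $d_L\le k+B_\varepsilon+\varepsilon/\gamma$.
\item If $\cB$ is compact, $f\in C^2$ and $k=j$, then
\begin{equation}
\label{eq:dim sharp}
d_L-\varepsilon/\gamma\le j+B_\varepsilon\le d_L.
\end{equation}
If moreover $f$ is polynomial and $\cB$ is Archimedean, the same holds with $\inf_{\nu,\nu'}C_2(j,\nu,\nu',\varepsilon)$ in place of $B_\varepsilon$. In particular, both problems are sharp at $\varepsilon=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $B$ and $V$ be feasible in~\eqref{eq:Beps}. Integrating the constraint from unit initial vectors gives
\[
(1-B)\log|y^k(t)|+B\log|y^{k+1}(t)|\le\varepsilon t+c(x_0),
\]
where $c(x_0)$ is twice the maximum of $|V|$ over the closure of the $x$ trajectory times the two spheres. Maximizing over both initial vectors at fixed $t$ turns the left-hand side into $\log\omega_{k+B}$, so $M^*_{k+B}\le\varepsilon$. By (a),
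\[
M^*_{k+B+\theta(1-B)}\le(1-\theta)\varepsilon-\theta\gamma<0\qquad\text{whenever}\quad\frac{\varepsilon}{\varepsilon+\gamma}<\theta\le1.
\]
Thus $d_L\le k+B+\varepsilon/\gamma$, which proves the first part.

In the second part $M_j^*$ is finite, so (a) gives $d_L<j+1$. Take any $B$ with $d_L-j<B<1$. By~\eqref{eq:sphere} and (b), every time average of $\Psi^B$ is at most $M^*_{j+B}<0$. Corollary~\ref{cor:scalar} gives a polynomial $V$ with $\Psi^B+\widehat F\cdot DV<0$ on $\widehat\Omega$. So $B$ is feasible in~\eqref{eq:Beps} for every $\varepsilon\ge0$. In the polynomial Archimedean case, Putinar's theorem makes it feasible in $C_2$ at large degrees. Letting $B$ decrease to $d_L-j$ gives the upper bounds. The lower bounds follow from the first part and $B_\varepsilon\le C_2$.
\end{proof}

The infimum over $\varepsilon$ in \cite[Proposition 2.17]{PG} should be read as the limit $\varepsilon\to0$, since a large slack makes $B=0$ feasible. That limit is determined by~\eqref{eq:dim sharp}.

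\begin{rmk}
\label{rmk:KY}
By (a) and (b), $d_L-j$ is the infimum of those $B\in[0,1]$ for which $M_{j+B}\le0$ on every trajectory. Likewise $d_{KY}-j$ is the infimum of those for which $(1-B)M_j+BM_{j+1}\le0$ on every trajectory. Upper limits are subadditive, so
\begin{equation}
\label{eq:limsups}
M_{j+B}(x_0)\le(1-B)M_j(x_0)+BM_{j+1}(x_0),
\end{equation}
and therefore $d_L\le d_{KY}$; compare \cite[Proposition 7]{LK}. Equality holds in~\eqref{eq:limsups} whenever one of the two upper limits on the right is a limit. The argument in~\cite{PG} uses this equality on all trajectories, but it can fail. By Proposition~\ref{prop:dim}, the sphere projection bound is sharp for $d_{KY}$ precisely when $d_{KY}=d_L$, and otherwise it is not an upper bound on $d_{KY}$ at all. So our proof covers every case in which the original sharpness statement is true.
\end{rmk}

\section{An example with oscillating exponents}
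\label{sec:example}

To show that the change of definition is necessary, we consider
\[
f(x)=\begin{bmatrix}-x_1^2\\-x_1x_3\\x_1x_2\\(2+x_2)\,x_4\\-2(2+x_2)\,x_5\end{bmatrix},\qquad
\cB=\big\{x\in\R^5:0\le x_1\le1,\ x_2^2+x_3^2=1,\ x_4=x_5=0\big\}.
\]
The redundant constraint $2-|x|^2\ge0$ makes $\cB$ Archimedean. Trajectories in $\cB$ are
\[
x_1=\frac r{1+rt},\qquad(x_2,x_3)=(\cos\alpha,\sin\alpha),\qquad\alpha(t)=\alpha_0+\log(1+rt),
\]
with $r\in[0,1]$, so $\cB$ is forward invariant.

Let $s(t)=\int_0^t(2+\cos\alpha(\tau))\,\mathrm d\tau$, which lies in $[t,3t]$. Along each trajectory the linearized flow is block diagonal, with blocks
\[
\begin{bmatrix}(1+rt)^{-2}&0\\v&Q\end{bmatrix},\qquad e^{s(t)},\qquad e^{-2s(t)},
\]
where $Q$ is a planar rotation and $|v|=t/(1+rt)$. The first block and its inverse grow at most polynomially. Up to errors of order $\log t$, it follows that $\log\omega_d=s(t)$ for $1\le d\le4$, and that $\log\omega_{4+B}=(1-2B)s(t)$ for $B\in[0,1]$. Hence $j=4$ and $d_L=9/2$.

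When $r>0$, an antiderivative of $\cos\alpha$ is $(1+rt)(\cos\alpha+\sin\alpha)/(2r)$, so
\[
\frac{s(t)}t=2+\frac{\cos\alpha(t)+\sin\alpha(t)}2+o(1).
\]
Since $\alpha(t)\to\infty$, this gives $M_4=2+1/\sqrt2$ and $M_5=-2+1/\sqrt2$, approached along different sequences of times. When $r=0$ we have $M_5=-M_4$. Therefore
\[
d_{KY}=\frac92+\frac{\sqrt2}8>\frac92=d_L.
\]

One can check by hand that \eqref{eq:Beps} certifies the smaller value. On $\cB$ we have $\Phi_5=\tr Df=-2x_1-(2+x_2)$, and the symmetric part of $Df$ has eigenvalues
\[
0,\qquad-x_1\pm\sqrt{x_1^2+\tfrac14},\qquad2+x_2,\qquad-2(2+x_2).
\]
Each is at least $2\tr Df$. Since $\Phi_4$ is at most the sum of the largest four, $\Phi_4\le-\tr Df$, and so $\Psi^{1/2}\le0$. Thus $B=1/2$ and $V=0$ are feasible with $\varepsilon=0$, although $d_{KY}>4+1/2$.

\section{Conclusion}
\label{sec:conclusion}

Sharpness of the sphere projection and shifted spectrum bounds reduces to the identity~\eqref{eq:GZG} and to the monotonicity of the Gramian~\eqref{eq:gramian} in its time horizon. The matrix case gives the shifted spectrum certificates. The scalar case gives the sphere projection certificates for both LE sums and dimension. All of these certificates satisfy strict inequalities, so convergence of the SOS hierarchies follows from Putinar's theorem. Like the earlier proof, ours gives no estimate of the polynomial degree needed for a prescribed accuracy. We have not considered the shifted spectrum bound on dimension, for which \cite{PG} makes no sharpness claim.

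\appendix
\section{Vector fields with one derivative}
\label{sec:C1}

The main text keeps the hypothesis $f\in C^2$ of~\cite{PG}. For LE sums it can be dropped.

\begin{prop}
Lemma~\ref{lem:main} holds when $A$ is only continuous. The second parts of Propositions~\ref{prop:sphere} and~\ref{prop:shifted} hold when $f$ is only $C^1$.
\end{prop}

\begin{proof}
Normalize so that $\lambda<0<B$, and choose $T$ as in the proof of Lemma~\ref{lem:main}. That choice uses only the continuity of $G_T$. Let $\tilde A$ be a polynomial matrix, let $\tilde G$ be its Gramian with the same $T$, and form $Z$ from $U=\tilde G^{-1}$ and the original $A$. The calculation in~\eqref{eq:GZG} now gives
\[
\tilde GZ\tilde G\succeq2B\tilde G-I+(\tilde A-A)\tilde G+\tilde G(\tilde A-A)^\T.
\]
As $\tilde A\to A$ uniformly on $\Omega$, Gr\"onwall's inequality gives $\tilde G\to G$ uniformly, so the right-hand side tends uniformly to $2BG-I\succ0$. Hence \eqref{eq:LMI} holds for some $C^1$ matrix $U$, and then for a polynomial one.

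The proof of Proposition~\ref{prop:shifted} now applies unchanged. For Proposition~\ref{prop:sphere}, take the same $U(x)$ and let $V=\frac12\log\big[(z^k)^\T Uz^k\big]$. Differentiating $\log|y^k|+V=\frac12\log\big[(y^k)^\T Uy^k\big]$ along trajectories gives
\[
\Phi_k+F_k\cdot DV=B-\frac{(z^k)^\T Zz^k}{2\,(z^k)^\T Uz^k}<B\quad\text{on }\Omega_k.
\]
Any polynomial close enough to $V$ in $C^1$ therefore satisfies~\eqref{eq:sphere strict}.
\end{proof}

\end{document}
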